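\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26truemm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bs}{\mathbf{s}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\title[Newton-Okounkov bodies for arbitrary monomial orders]{Newton-Okounkov convex bodies of Schubert varieties for arbitrary monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 14M15; Secondary 13F60, 14M25, 17B37}
\keywords{Newton-Okounkov bodies, Schubert varieties, toric degenerations, theta bases, finite generation}

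\begin{abstract}
A reduced word gives coordinates on a Schubert variety, and each monomial order in these coordinates gives a Newton-Okounkov convex body. Two lexicographic orders produce the string polytope and the Nakashima-Zelevinsky polytope. We prove that an arbitrary order has a finitely generated value semigroup if and only if every lattice point is the value of a regular function on the unipotent cell, and that the semigroup is then saturated. Such orders are dense precisely when the cell has finite mutation type; for a full flag variety, this means that the Coxeter number is at most six. For full flag varieties of classical type and the bipartite reduced word, the probability that a random order gives a rational polytope is exponentially small in the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A valuation of maximal rank attaches a semigroup and a convex body to a polarized variety (\cite{KK}). When the semigroup is finitely generated, the body is a rational polytope and the variety has a toric degeneration (\cite{A}). Deciding which valuations have this property is one of the basic problems of the subject.

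For Schubert varieties, representation theory supplies examples. Kaveh (\cite{Kav}) and Fujita-Naito (\cite{FN}) considered the highest term valuations for two lexicographic orders in the coordinates given by a reduced word. They identified the resulting bodies with the string polytope and with the Nakashima-Zelevinsky polyhedral realization of a Demazure crystal, respectively. Fang-Fourier-Littelmann (\cite{FFL}) allowed weighted orders and raised the problem of finite generation. Fujita-Oya (\cite{FO}), building on Gross-Hacking-Keel-Kontsevich (\cite{GHKK}), obtained a rational polytope from every seed of the cluster structure on the unipotent cell. In this paper we treat all monomial orders at once, for all Schubert varieties of all types. In large rank, the behavior seen in these examples turns out to be rare.

Let us introduce the objects involved. Let $G$ be a simply-connected semisimple algebraic group over $\C$, and $X(w)\subset G/B$ a Schubert variety. A reduced word $(i_1,\ldots,i_r)$ for $w$ identifies $\C(X(w))$ with $\C(t_1,\ldots,t_r)$. For a translation invariant total order $\prec$ on $\Z^r$, let $v_\prec(f)$ be the exponent of the highest term of $f$. For a dominant integral weight $\lambda$, we obtain a semigroup $S_\prec(\lambda)$ and a convex body $\Delta_\prec(\lambda)$. A vector $a\in\R^r$ is called \emph{generic} if its entries are linearly independent over $\Q$. It then defines an order, and we write $v_a$, $S_a(\lambda)$, and $\Delta_a(\lambda)$.

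The coordinate ring of the unipotent cell $U_w^-\subset X(w)$ is an upper cluster algebra. We call $w$ \emph{tame} if the principal part of its exchange matrix has a finite mutation class, and \emph{wild} otherwise. We call $\prec$ a \emph{cluster order} if there is a seed whose $\hat y$-variables all have negative values (see Definition \ref{def:cluster}). Our main result is as follows.

\begin{theorem}
Let $\lambda$ be a regular dominant integral weight.
\begin{enumerate}
\item[{\rm (1)}] The semigroup $S_\prec(\lambda)$ is finitely generated if and only if $v_\prec(\C[U_w^-]\setminus\{0\})=\Z^r$. In this case, $S_\prec(\mu)$ is finitely generated and saturated for every dominant integral weight $\mu$.
\item[{\rm (2)}] For all $a$ outside a countable union of hyperplanes, $\Delta_a(\lambda)$ is a rational polytope if and only if $S_a(\lambda)$ is finitely generated.
\item[{\rm (3)}] If $w$ is tame, then $S_\prec(\lambda)$ is finitely generated if and only if $\prec$ is a cluster order. This holds for all generic $a$ in a dense open subset of $\R^r$.
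\item[{\rm (4)}] If $w$ is wild, then there is a nonempty open cone in $\R^r$ in which no generic $a$ has a finitely generated $S_a(\lambda)$. These $a$ give a continuum of distinct bodies $\Delta_a(\lambda)$.
\end{enumerate}
\end{theorem}

For full flag varieties we deduce the following in \S\S5.3.

\begin{corollary}
Let $G$ be simple with Coxeter number $h$, let $X(w)=G/B$, and let $\lambda$ be regular.
\begin{enumerate}
\item[{\rm (1)}] The generic $a$ for which $S_a(\lambda)$ is finitely generated are dense in $\R^r$ if and only if $h\le 6$.
\item[{\rm (2)}] There is an absolute constant $0<\kappa<1$ with the following property. Let $G$ be of classical type and of rank $n$, take the bipartite reduced word, and let $a$ be a standard Gaussian vector. Then the probability that $\Delta_a(\lambda)$ is a rational polytope is at most $\kappa^{\lfloor (n-1)/6\rfloor\lfloor h/6\rfloor}$.
\end{enumerate}
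\end{corollary}

We now explain the relation with earlier work. That irrational monomial valuations on Fano varieties can fail to be finitely generated was found by Abban-Zhuang (\cite{AZ}) for cubic surfaces. Liu-Xu-Zhuang (\cite[Section 6]{LXZ}) determined the finitely generated locus for $\mathbb{P}^2$ with a nodal cubic, and their example is the model for part (4) of the theorem. Liu (\cite{Liu}) showed that finite generation is intrinsic to the underlying affine log Calabi-Yau variety, and suggested a connection with the cluster complex of the dual cluster variety. Part (3) establishes a connection of this kind, for valuations of maximal rank on tame unipotent cells. The finite generation for cluster orders is essentially contained in \cite{GHKK} and \cite{FO}; the point of part (3) is the converse.

The upper global basis used in \cite{Kav} and \cite{FN} is replaced here by the theta basis. We rely on its valuative independence and on theta reciprocity, both proved by Cheung-Magee-Mandel-Muller (\cite{CMMM}). Part (3) also uses Yurikusa's classification of dense $g$-vector fans (\cite{Y}).

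Two questions are not settled here. For wild $w$, we do not know whether every order satisfying the criterion in part (1) is a cluster order. We also do not decide whether the bodies that fail to be rational polytopes are polytopes.

\section{Newton-Okounkov convex bodies of Schubert varieties}
\subsection{Monomial orders}

By a \emph{monomial order} we mean a total order $\prec$ on $\Z^r$ that is invariant under translations. No positivity is required, so that lowest term valuations are included. For a nonzero Laurent polynomial $f=\sum_u f_ut^u$ and $a\in\R^r$, we put
\[
v_\prec(f):=\max\nolimits_\prec\{u\mid f_u\ne0\},\qquad
\deg_a f:=\max\{\langle a,u\rangle\mid f_u\neq0\}.
\]
Both maps extend to homomorphisms on $\C(t_1,\ldots,t_r)^\times$. Our $v_\prec$ differs by a sign from the highest term valuations in \cite{FN}. If finitely many functions have distinct values, then the value of a nontrivial linear combination of them is the largest value among the functions that occur. A generic $a$ orders $\Z^r$ by $\langle a,\cdot\rangle$, and we have $\deg_af=\langle a,v_a(f)\rangle$.

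\begin{lem}\label{lem:finite}
Let $\prec$ be a monomial order, and $F\subset\Z^r$ a finite set. The vectors $a\in\R^r$ such that $\langle a,u\rangle<\langle a,u'\rangle$ for all $u\prec u'$ in $F$ form a nonempty open cone.
\end{lem}

\begin{proof}
The differences $u'-u$ are positive for $\prec$, so no nontrivial combination of them with nonnegative rational coefficients vanishes. The assertion follows from Gordan's theorem of the alternative.
\end{proof}

\subsection{Sections of line bundles}

Fix opposite Borel subgroups $B,B^-$ of $G$, and let $U^-$ be the unipotent radical of $B^-$. For $i$ in the index set $I$ of the Dynkin diagram, let $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$ be the simple root, the simple coroot, and the fundamental weight. Put $c_{ij}:=\langle\alpha_j,\alpha_i^\vee\rangle$. We write $E_i,F_i$ for the Chevalley generators, and $\bar s_i$ for the standard lift of the simple reflection $s_i$.

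We fix a reduced word $(i_1,\ldots,i_r)$ for $w$, and use the birational map
\[
(t_1,\ldots,t_r)\longmapsto \exp(t_1F_{i_1})\cdots\exp(t_rF_{i_r})\bmod B
\]
to identify $\C(X(w))$ with $\C(t_1,\ldots,t_r)$. The \emph{unipotent cell} $U_w^-:=U^-\cap BwB$ is an affine open subset of $X(w)$ containing the image of $(\C^\times)^r$. Hence
\[
A:=\C[U_w^-]\subset\C[t_1^{\pm1},\ldots,t_r^{\pm1}].
\]
For a dominant integral weight $\lambda$, let $\mathcal{L}_\lambda$ be the corresponding line bundle, $\tau_\lambda$ its lowest weight section, and
\[
R_\lambda:=\{\sigma/\tau_\lambda\mid\sigma\in H^0(X(w),\mathcal{L}_\lambda)\}\subset A.
\]

\begin{defi}
For a monomial order $\prec$, we set
\[
\Gamma_\prec:=v_\prec(A\setminus\{0\}),\qquad
S_\prec(\lambda):=\{(k,v_\prec(f))\mid k\in\Z_{\ge0},\ f\in R_{k\lambda}\setminus\{0\}\}.
\]
The \emph{Newton-Okounkov convex body} $\Delta_\prec(\lambda)\subset\R^r$ is the slice at $k=1$ of the closed convex cone spanned by $S_\prec(\lambda)$.
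\end{defi}

The elements of $R_{k\lambda}$ are polynomials in $t$ of degree $O(k)$, so $\Delta_\prec(\lambda)$ is compact. The semigroup $\Gamma_\prec$ generates the group $\Z^r$, because the fraction field of $A$ is $\C(t_1,\ldots,t_r)$.

Suppose that $\lambda$ is regular. Then $\mathcal{L}_\lambda$ is very ample, and $S_\prec(\lambda)$ generates $\Z^{r+1}$. By \cite[Section 1]{KK}, we have
\begin{equation}\label{eq:volume}
\#\,v_\prec(R_{k\lambda}\setminus\{0\})=\bigl(\operatorname{vol}\Delta_\prec(\lambda)+o(1)\bigr)k^r.
\end{equation}
Let $p_\lambda$ be the section dual to the extremal vector of weight $w\lambda$. The subset $U_w^-\subset X(w)$ is the locus where $p_\lambda\tau_\lambda$ does not vanish. Hence $d:=p_\lambda/\tau_\lambda$ is a unit of $A$, and
\begin{equation}\label{eq:localize}
A=\bigcup_{k\ge0}d^{-k}R_{2k\lambda}.
\end{equation}
Being a unit, $d$ is a scalar multiple of a monomial in $t$.

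We next describe $R_\lambda$ by degree conditions. Let $e_1,\ldots,e_r$ be the standard basis of $\Z^r$, and $I_w:=\{i_1,\ldots,i_r\}$. For $i\in I_w$, let $k$ be the last position with $i_k=i$, and put $n_i:=e_k+\sum_{j>k}c_{i,i_j}e_j$.

\begin{lem}\label{lem:sections}
For every dominant integral weight $\lambda$, a nonzero $f\in A$ belongs to $R_\lambda$ if and only if
\[
\deg_{-e_k}f\le0\quad(1\le k\le r),\qquad \deg_{n_i}f\le\langle\lambda,\alpha_i^\vee\rangle\quad(i\in I_w).
\]
\end{lem}

\begin{proof}
Since $X(w)$ is normal, $f$ lies in $R_\lambda$ if and only if $f\tau_\lambda$ has no pole along the prime divisors in $X(w)\setminus U_w^-$. These are the Schubert divisors and the zero loci $D_i\subset X(w)$ of $\tau_{\varpi_i}$ for $i\in I_w$. The latter are irreducible by \cite{R}.

The first set of inequalities says that $f$ is a polynomial in $t$, which holds for all $f\in R_\lambda$. The Bott-Samelson resolution is an isomorphism over the generic point of each Schubert divisor, and the corresponding divisor upstairs is the closure of some hyperplane $\{t_k=0\}$. Thus these inequalities exclude poles along the Schubert divisors.

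Now fix $i\in I_w$, and let $k$ be the last position with $i_k=i$. We use the identity
\[
\exp(tF_i)=\exp(t^{-1}E_i)\,\bar s_i\,\alpha_i^\vee(t)\exp(t^{-1}E_i)
\]
and the fact that $E_i$ commutes with $F_{i_j}$ for $j>k$. Put $z_j:=t_j$ for $j<k$, $z_k:=t_k^{-1}$, and $z_j:=t_k^{-c_{i,i_j}}t_j$ for $j>k$. Our birational map becomes
\[
z\longmapsto\prod_{j<k}\exp(z_jF_{i_j})\cdot\exp(z_kE_i)\bar s_i\cdot\prod_{j>k}\exp(z_jF_{i_j})\bmod B.
\]
This is a chart of the Bott-Samelson variety. On the set where $z_j\neq0$ for all $j\ne k$, it is an open embedding into $BwB/B$. In the trivialization of $\mathcal{L}_\lambda$ given by the displayed group element, the section $\tau_\lambda$ equals $z_k^{\langle\lambda,\alpha_i^\vee\rangle}$. Hence $\{z_k=0\}$ is the divisor $D_i$, and $\tau_\lambda$ vanishes along it to order $\langle\lambda,\alpha_i^\vee\rangle$. The order of $f$ along $\{z_k=0\}$ is $-\deg_{n_i}f$, which completes the proof.
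\end{proof}

\section{Cluster structures and theta bases}
\subsection{The cluster structure on a unipotent cell}

For $1\le k\le r$, let $k^+$ be the next position after $k$ with the letter $i_k$, and put $k^+:=\infty$ if there is none. Let $J:=\{k\mid k^+\le r\}$. For $1\le l\le r$ and $k\in J$, define
\begin{equation}\label{eq:matrix}
b_{lk}:=\begin{cases}
1&\text{if }l^+=k,\\
-1&\text{if }l=k^+,\\
-c_{i_l,i_k}&\text{if }k<l<k^+<l^+,\\
c_{i_l,i_k}&\text{if }l<k<l^+<k^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We write $\sB:=(b_{lk})_{l,k\in J}$ for the principal part.

The ring $A$ is the upper cluster algebra with exchange matrix \eqref{eq:matrix} and with invertible frozen variables (\cite{BFZ}; see also \cite[Appendix B]{FO}). We transport the usual seed of generalized minors by the twist automorphism of $U_w^-$. By the Chamber Ansatz (\cite{BZ}), the resulting cluster is
\[
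x_l=\prod_{k\le l}t_k^{-\langle s_{i_{k+1}}\cdots s_{i_l}\varpi_{i_l},\ \alpha_{i_k}^\vee\rangle}\qquad(1\le l\le r).
\]
The exponents of $x_1,\ldots,x_r$ form a basis of $\Z^r$. Conversely, the identity $s_i\varpi_i+\varpi_i+\sum_{j\ne i}c_{ji}\varpi_j=0$ gives
\[
t_k=x_k^{-1}x_{k(i_k)}^{-1}\prod_{j\ne i_k}x_{k(j)}^{-c_{j,i_k}},
\]
where $k(j)$ is the last position before $k$ with the letter $j$, and $x_{k(j)}:=1$ if there is none. It follows that
\begin{equation}\label{eq:yhat}
\hat y_k:=\prod_l x_l^{b_{lk}}=t_{k^+}/t_k\qquad(k\in J).
\end{equation}
In particular, the matrix \eqref{eq:matrix} has full rank; this property is preserved by mutations.

A \emph{seed} will always mean one obtained from this initial seed by mutations. We denote the data of a seed $\bs$ by $x_{l;\bs}$, $\hat y_{k;\bs}$, and $b_{lk;\bs}$. The exchange relation in the direction $k$ has the form
\begin{equation}\label{eq:exchange}
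x_{k;\bs}\,x'_{k;\bs}=M_{k;\bs}\,(1+\hat y_{k;\bs}),
\end{equation}
where $M_{k;\bs}$ and $\hat y_{k;\bs}\ne1$ are Laurent monomials in the $x_{l;\bs}$ with $l\neq k$.

The matrix $\sB$ has a maximal green sequence, and its mutation class does not depend on the reduced word for $w$ (\cite{SW}). The transpose $\sB^{\mathsf T}$ is the matrix attached to the reversed word and the dual root system, so it also has a maximal green sequence.

\begin{defi}\label{def:cluster}
The element $w$ is \emph{tame} if the mutation class of $\sB$ is finite, and \emph{wild} otherwise. A monomial order $\prec$ is a \emph{cluster order} if there is a seed $\bs$ such that $v_\prec(\hat y_{k;\bs})\prec0$ for all $k\in J$.
\end{defi}

\begin{lem}\label{lem:basis}
For every monomial order $\prec$ and every seed $\bs$, the values $v_\prec(x_{1;\bs}),\ldots,v_\prec(x_{r;\bs})$ form a basis of $\Z^r$. In particular, $v_\prec(\hat y_{k;\bs})\neq0$ for all $k\in J$.
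\end{lem}

\begin{proof}
The assertion holds for the initial seed. If it holds for $\bs$, then $v_\prec(1+\hat y_{k;\bs})$ is either $0$ or $v_\prec(\hat y_{k;\bs})$. By \eqref{eq:exchange}, the sum $v_\prec(x'_{k;\bs})+v_\prec(x_{k;\bs})$ lies in the lattice spanned by the other $r-1$ values. Hence the assertion holds for the mutated seed.
\end{proof}

For generic $a$, put $g_\bs(a):=(-\deg_a\hat y_{k;\bs})_{k\in J}\in\R^J$. All its entries are nonzero by Lemma \ref{lem:basis}. For the initial seed, \eqref{eq:yhat} shows that this is the value at $a$ of the linear surjection
\[
g\colon\R^r\to\R^J,\qquad g(a):=(a_k-a_{k^+})_{k\in J}.
\]
Write $[z]_+:=\max\{z,0\}$. Under the mutation in the direction $k$, we have $\hat y_k'=\hat y_k^{-1}$ and $\hat y_j'=\hat y_j\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}$ for $j\neq k$ (\cite{FZ}). Therefore $g_\bs(a)$ changes by the rule
\begin{equation}\label{eq:tropical}
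g_k'=-g_k,\qquad g_j'=g_j+[b_{kj}]_+\,g_k-b_{kj}\min\{g_k,0\}\quad(j\ne k).
\end{equation}
This is a piecewise-linear homeomorphism of $\R^J$. It is also the rule by which the $g$-vector fan of $\sB^{\mathsf T}$ changes under a mutation of the initial seed (see \cite[\S2.3]{Y}). Hence a point lies in the support of that fan if and only if some sequence of the maps \eqref{eq:tropical} takes it into $\R_{\ge0}^J$.

\subsection{Theta bases}

Since $\sB$ has a maximal green sequence and \eqref{eq:matrix} has full rank, the full Fock-Goncharov conjecture holds for $A$, and the theta functions of the dual cluster variety are Laurent polynomials (\cite[Proposition 0.14]{GHKK}). We use the following consequences.

\begin{prop}[\cite{GHKK}, \cite{CMMM}]\label{prop:theta}
The ring $A$ has a $\C$-basis $\{\vartheta_m\mid m\in\Z^r\}$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] It contains all cluster variables. For each seed $\bs$, there is a bijection $m\mapsto m_\bs$ of $\Z^r$ such that $\vartheta_m$ is the product of $x_\bs^{m_\bs}$ and a polynomial in the $\hat y_{k;\bs}$ with constant term $1$.
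\item[{\rm (2)}] If $a\in\Z^r$ and $f=\sum_mc_m\vartheta_m\neq0$, then $\deg_af=\max\{\deg_a\vartheta_m\mid c_m\ne0\}$.
\item[{\rm (3)}] For each $a\in\Z^r$, the function $m\mapsto\deg_a\vartheta_m$ is the maximum of finitely many linear functions with rational coefficients.
\end{enumerate}
\end{prop}

Part (1) is from \cite{GHKK}. Parts (2) and (3) are valuative independence and theta reciprocity (\cite[Theorem 1.1]{CMMM}). The linear functions in (3) come from the exponents of the dual theta function indexed by $-a$.

By scaling and continuity, part (2) holds for all $a\in\R^r$. In the same way, part (3) implies that
\[
\deg_a\vartheta_{m+m'}\le\deg_a\vartheta_m+\deg_a\vartheta_{m'},\qquad \deg_a\vartheta_{km}=k\deg_a\vartheta_m\quad(k\in\Z_{\ge0})
\]
for all $a\in\R^r$. Consequently $m\mapsto\deg_a\vartheta_m$ extends uniquely to a continuous, convex, positively homogeneous function $\Phi_a\colon\R^r\to\R$. For $\lambda$ in the real dominant chamber, we set
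\[
P_\lambda:=\{m\in\R^r\mid \Phi_{-e_k}(m)\le0\ (1\le k\le r),\ \ \Phi_{n_i}(m)\le\langle\lambda,\alpha_i^\vee\rangle\ (i\in I_w)\}.
\]

\begin{cor}\label{cor:adapted}
The following hold.
\begin{enumerate}
\item[{\rm (1)}] For every monomial order $\prec$, the values $v_\prec(\vartheta_m)$, $m\in\Z^r$, are distinct.
\item[{\rm (2)}] For every dominant integral weight $\lambda$, the set $\{\vartheta_m\mid m\in P_\lambda\cap\Z^r\}$ is a basis of $R_\lambda$.
\item[{\rm (3)}] If $\lambda$ is moreover regular, then $P_\lambda$ is a rational polytope of dimension $r$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $m\neq m'$ and $v_\prec(\vartheta_m)=v_\prec(\vartheta_{m'})=u$. By Lemma \ref{lem:finite}, there is $a\in\Z^r$ such that $u$ is the unique exponent maximizing $\langle a,\cdot\rangle$ in each of the two functions. A combination in which $t^u$ cancels then contradicts Proposition \ref{prop:theta} (2). This proves part (1). Part (2) follows from Lemma \ref{lem:sections} and Proposition \ref{prop:theta} (2). For part (3), note that $P_\lambda$ is a rational polyhedron, and that $kP_\lambda=P_{k\lambda}$ has $\dim R_{k\lambda}$ lattice points. This number is finite and grows like $k^r$.
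\end{proof}

\section{Main result}
\subsection{Statement of the main result}

From now on, $\lambda$ is a fixed regular dominant integral weight.

\begin{thm}\label{thm:criterion}
For a monomial order $\prec$, the following conditions are equivalent.
\begin{enumerate}
\item[{\rm (i)}] The semigroup $S_\prec(\lambda)$ is finitely generated.
\item[{\rm (ii)}] The equality $\Gamma_\prec=\Z^r$ holds.
\item[{\rm (iii)}] There is a nonempty open cone $O\subset\R^r$ such that $\deg_a\vartheta_m=\langle a,v_\prec(\vartheta_m)\rangle$ for all $a\in O$ and $m\in\Z^r$.
\item[{\rm (iv)}] The semigroup
\[
\mathcal{S}_\prec:=\{(\mu,v_\prec(f))\mid\mu\text{ dominant integral},\ f\in R_\mu\setminus\{0\}\}
\]
is the set of all lattice points in a rational convex polyhedral cone.
\end{enumerate}
\end{thm}

Under these conditions, $\Delta_\prec(\mu)$ is a rational polytope for every dominant integral $\mu$, and its lattice points are exactly the values on $R_\mu\setminus\{0\}$. By \cite[Theorem 1]{A}, the variety $X(w)$ then degenerates to the normal toric variety of $\Delta_\prec(\lambda)$.

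\begin{thm}\label{thm:bodies}
Let $\Delta\subset\R^r$ be a convex body, and $E(\Delta)$ the set of generic $a$ with $\Delta_a(\lambda)=\Delta$. If $E(\Delta)$ is not contained in a linear hyperplane, then $S_a(\lambda)$ is finitely generated for all $a\in E(\Delta)$.
\end{thm}

\begin{cor}\label{cor:rational}
For all $a$ outside a countable union of hyperplanes, $\Delta_a(\lambda)$ is a rational polytope if and only if $S_a(\lambda)$ is finitely generated.
\end{cor}

\begin{proof}
A finitely generated semigroup gives a rational polytope. For the converse, remove the rational hyperplanes, together with one hyperplane containing $E(\Delta)$ for each rational polytope $\Delta$ for which there is such a hyperplane. There are only countably many rational polytopes, so Theorem \ref{thm:bodies} gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We write $v=v_\prec$ and $\Gamma=\Gamma_\prec$. Given an open cone $O$, we call a nonzero $f\in A$ \emph{$O$-stable} if $\deg_af=\langle a,v(f)\rangle$ for all $a\in O$. Products of $O$-stable functions are $O$-stable, and so are the monomials $d^{\pm1}$. By Lemma \ref{lem:finite}, any finitely many nonzero elements of $A$ are $O$-stable for a common nonempty $O$.

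\begin{lem}\label{lem:stable}
Let $O$ be a nonempty open cone. If every element of $\Gamma$ is the value of an $O$-stable function, then condition {\rm (iii)} holds for $O$.
\end{lem}

\begin{proof}
Fix $m$, and take an $O$-stable $f$ with $v(f)=v(\vartheta_m)$. By Corollary \ref{cor:adapted} (1), $\vartheta_m$ occurs in the expansion of $f$. For $a\in O$, Proposition \ref{prop:theta} (2) gives
\[
\deg_a\vartheta_m\le\deg_af=\langle a,v(\vartheta_m)\rangle.
\]
The opposite inequality holds because $v(\vartheta_m)$ is an exponent of $\vartheta_m$.
\end{proof}

\noindent\emph{{\rm (i)} implies {\rm (iii)}.}
Take finitely many functions $f_j\in R_{k_j\lambda}$ such that the pairs $(k_j,v(f_j))$ generate $S_\prec(\lambda)$, and choose $O$ so that they are all $O$-stable. By \eqref{eq:localize}, each element of $\Gamma$ is the value of a product of the $f_j$ and a power of $d$. Hence Lemma \ref{lem:stable} applies.

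\medskip
\noindent\emph{{\rm (ii)} implies {\rm (iii)}.}
Take $2r$ elements of $A$ with the values $\pm e_1,\ldots,\pm e_r$, and choose $O$ so that they are all $O$-stable. Their products take all values in $\Z^r$, so Lemma \ref{lem:stable} applies again.

\medskip
\noindent\emph{{\rm (iii)} implies {\rm (ii)} and {\rm (iv)}.}
Choose linearly independent vectors $a^{(1)},\ldots,a^{(r)}\in O\cap\Z^r$, and define $\varphi\colon\R^r\to\R^r$ by
\[
\langle a^{(j)},\varphi(m)\rangle=\Phi_{a^{(j)}}(m)\qquad(1\le j\le r).
\]
This map is continuous and positively homogeneous. By Proposition \ref{prop:theta} (3), there is a finite complete rational fan such that $\varphi$ is a rational linear map on each of its cones. Condition (iii) gives $\varphi(m)=v(\vartheta_m)$ for $m\in\Z^r$. By Corollary \ref{cor:adapted} (1), it follows that $\varphi(\Z^r)=\Gamma$ and that $\varphi$ is injective on $\Q^r$.

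We claim that $\varphi$ is bijective. For two cones $\sigma,\sigma'$ of the fan, the set
\[
\{(m,m')\in\sigma\times\sigma'\mid\varphi(m)=\varphi(m')\}
\]
is a rational polyhedral cone. Its rational points lie on the diagonal, and hence so do all its points. Thus $\varphi$ is injective. By invariance of domain, its image is open. The image contains $0$ and is stable under positive scaling, so it equals $\R^r$.

The inverse of $\varphi$ is again piecewise rational linear. Therefore $\Gamma$ contains a positive multiple of every vector in $\Z^r$. If $u\in\Gamma$ and $-Nu\in\Gamma$ with $N\geq1$, then $-u=-Nu+(N-1)u\in\Gamma$. Thus $\Gamma$ is a group. Since it generates $\Z^r$, we obtain (ii). In particular, $\varphi$ restricts to a bijection of $\Z^r$.

The pairs $(\mu,m)$ with $\mu$ in the real dominant chamber and $m\in P_\mu$ form a rational polyhedral cone. Its image $C$ under $\mathrm{id}\times\varphi$ is a finite union of rational polyhedral cones. By Corollary \ref{cor:adapted} and the previous paragraph, the set of lattice points of $C$ is $\mathcal{S}_\prec$. Since $\mathcal{S}_\prec$ is closed under addition and rational points are dense in the closed set $C$, the set $C$ is convex. This proves (iv).

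\medskip
\noindent\emph{{\rm (iv)} implies {\rm (i)}.}
The semigroup $S_\prec(\lambda)=\{(k,u)\mid(k\lambda,u)\in\mathcal{S}_\prec\}$ consists of the lattice points of a rational convex polyhedral cone, and so it is finitely generated by Gordan's lemma. The proof of Theorem \ref{thm:criterion} is complete. \qed

\begin{ex}
Let $G=SL_3(\C)$, and take the word $(1,2,1)$. Then
\[
A=\C[t_1+t_3,\ t_2,\ (t_1t_2)^{\pm1},\ (t_2t_3)^{\pm1}].
\]
If $t_1\succ t_3$, the values of these generators are $(1,0,0)$, $(0,1,0)$, $\pm(1,1,0)$, and $\pm(0,1,1)$. They generate $\Z^3$ as a semigroup, and condition (iii) holds for $O=\{a\mid a_1>a_3\}$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:bodies}}

We first show that the convex body determines the values of the individual basis elements.

\begin{prop}\label{prop:determine}
Let $a,a'$ be generic, and assume that $\Delta_a(\lambda)=\Delta_{a'}(\lambda)$. Then $v_a(\vartheta_m)=v_{a'}(\vartheta_m)$ for all $k\geq1$ and $m\in kP_\lambda\cap\Z^r$.
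\end{prop}

\begin{proof}
Denote the common body by $\Delta$, and consider the continuous, positively homogeneous function
\[
\delta:=\Phi_a+\Phi_{a'}-\Phi_{a+a'}.
\]
Let $m\in\Z^r$. Since $v_a(\vartheta_m)$ is an exponent of $\vartheta_m$, we have $\Phi_{a+a'}(m)\ge\langle a+a',v_a(\vartheta_m)\rangle$. Hence
\begin{equation}\label{eq:defect}
0\le\delta(m)\le\langle a',v_{a'}(\vartheta_m)\rangle-\langle a',v_a(\vartheta_m)\rangle.
\end{equation}
Now let $m$ run over $kP_\lambda\cap\Z^r$. By Corollary \ref{cor:adapted} and \eqref{eq:volume}, the values $v_a(\vartheta_m)$ are distinct and fill $k\Delta\cap\Z^r$ except for $o(k^r)$ points. The same is true of the values $v_{a'}(\vartheta_m)$. The function $\langle a',\cdot\rangle$ is $O(k)$ on $k\Delta$, so the sum over $m$ of the right-hand side of \eqref{eq:defect} is $o(k^{r+1})$. Therefore
\[
\int_{P_\lambda}\delta(m)\,dm=\lim_{k\to\infty}\frac1{k^{r+1}}\sum_{m\in kP_\lambda\cap\Z^r}\delta(m)=0.
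\]
As $\delta$ is continuous and nonnegative and $P_\lambda$ has dimension $r$, the function $\delta$ vanishes on $kP_\lambda$ for every $k$. For a lattice point $m$, the equality $\delta(m)=0$ means that a single exponent of $\vartheta_m$ maximizes both $\langle a,\cdot\rangle$ and $\langle a',\cdot\rangle$. This is the assertion.
\end{proof}

Suppose that $E(\Delta)$ spans $\R^r$, and let $O$ be the interior of the convex cone generated by $E(\Delta)$; it is nonempty. Fix $a\in E(\Delta)$. For $m\in kP_\lambda\cap\Z^r$, Proposition \ref{prop:determine} shows that $v_a(\vartheta_m)$ maximizes $\langle a',\cdot\rangle$ among the exponents of $\vartheta_m$ for every $a'\in E(\Delta)$, and hence for every $a'\in O$. In other words, $\vartheta_m$ is $O$-stable with respect to $v_a$.

By \eqref{eq:localize} and Corollary \ref{cor:adapted}, every value of $v_a$ on $A\setminus\{0\}$ is taken by the product of such a $\vartheta_m$ and a power of $d$. Lemma \ref{lem:stable} and Theorem \ref{thm:criterion} now show that $S_a(\lambda)$ is finitely generated. This proves Theorem \ref{thm:bodies}. \qed

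\section{Applications}
\subsection{Tame Schubert varieties}

\begin{lem}\label{lem:cluster}
For arbitrary $w$, the semigroup $S_\prec(\lambda)$ is finitely generated for every cluster order $\prec$.
\end{lem}

\begin{proof}
Take a seed $\bs$ as in Definition \ref{def:cluster}. By Proposition \ref{prop:theta} (1), we have $v_\prec(\vartheta_m)=v_\prec(x_\bs^{m_\bs})$. Lemma \ref{lem:basis} then gives $\Gamma_\prec=\Z^r$, and Theorem \ref{thm:criterion} applies.
\end{proof}

We recall Yurikusa's theorem (\cite[Theorem 1.1]{Y}). The $g$-vector fan of a connected skew-symmetrizable matrix with finite mutation class is dense, with three exceptions. These are the $2\times2$ matrices with $|b_{12}b_{21}|>4$, the matrices of closed orbifolds with exactly one puncture, and the matrices of type $X_7$. In the last two cases the fan lies in a closed half-space (\cite[Section 1 and Proposition 2.5]{Y}).

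\begin{thm}\label{thm:tame}
Assume that $w$ is tame.
\begin{enumerate}
\item[{\rm (1)}] There is a dense open subset of $\R^r$ all of whose generic points define cluster orders.
\item[{\rm (2)}] The semigroup $S_\prec(\lambda)$ is finitely generated if and only if $\prec$ is a cluster order.
\end{enumerate}
\end{thm}

\begin{proof}
No connected component of $\sB^{\mathsf T}$ is one of the three exceptions. Indeed, $|b_{lk}b_{kl}|\le3$ by \eqref{eq:matrix}. Moreover, the existence of a maximal green sequence shows that the fan contains both the positive and the negative orthant. Hence the union of the interiors of the maximal cones of the $g$-vector fan of $\sB^{\mathsf T}$ is open and dense in $\R^J$. Its inverse image under the linear surjection $g$ is open and dense in $\R^r$. For a generic point $a$ of this inverse image, \eqref{eq:tropical} provides a seed $\bs$ with $g_\bs(a)\in\R_{>0}^J$. This proves part (1).

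By Lemma \ref{lem:cluster}, it remains to consider an order $\prec$ for which $S_\prec(\lambda)$ is finitely generated. Let $O$ be as in Theorem \ref{thm:criterion} (iii). By part (1), there are a generic $a\in O$ and a seed $\bs$ with $\deg_a\hat y_{k;\bs}<0$ for all $k$. The maps $v_a$ and $v_\prec$ agree on all $\vartheta_m$, and in particular on all cluster variables. By \eqref{eq:exchange}, they also agree on $\hat y_{k;\bs}$ and on $1+\hat y_{k;\bs}$. Thus $v_\prec(1+\hat y_{k;\bs})=0$. Since $v_\prec(\hat y_{k;\bs})\ne0$, we conclude that $v_\prec(\hat y_{k;\bs})\prec0$.
\end{proof}

\subsection{Wild Schubert varieties}

The criterion $\Gamma_\prec=\Z^r$ can be violated by just two mutable indices. The divisibility argument in the next proof is the one commonly used for Newton polygons in rank two (see \cite{LLZ}).

\begin{prop}\label{prop:obstruction}
Let $\bs$ be a seed, and $p,q\in J$ indices with $b_{qp;\bs}=c>0$ and $b_{pq;\bs}=-b<0$. For generic $a$, put
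\[
\xi:=-\frac{\deg_a\hat y_{q;\bs}}{b},\qquad\eta:=\frac{\deg_a\hat y_{p;\bs}}{c}.
\]
If
\begin{equation}\label{eq:wild}
\xi>0,\qquad\eta>0,\qquad b\xi^2+c\eta^2<bc\,\xi\eta,
\end{equation}
then $S_a(\lambda)$ is not finitely generated.
\end{prop}

\begin{proof}
We omit $\bs$ from the notation. For a Laurent monomial in $x_1,\ldots,x_r$, let $i$ and $j$ denote the exponents of $x_p$ and $x_q$, and put $\ell:=\xi i+\eta j$. Expand a nonzero $f\in A$ in these monomials. We shall prove that its monomial of highest $a$-degree satisfies $\ell\ge0$. By Lemma \ref{lem:basis}, this puts $v_a(A\setminus\{0\})$ in a closed half-space, and Theorem \ref{thm:criterion} then gives the assertion.

Split $f$ according to the cosets of the group of monomials generated by $\hat y_p$ and $\hat y_q$. Let $f_0$ be the part containing the highest monomial. We have $(i,j)=(0,c)$ for $\hat y_p$, and $(i,j)=(-b,0)$ for $\hat y_q$. Thus $\ell$ agrees with $\deg_a$ on both of them, and $\deg_a-\ell$ is constant on the monomials of $f_0$. It therefore suffices to find one monomial of $f_0$ with $\ell\ge0$.

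Let $-d_1$ and $-d_2$ be the smallest values of $i$ and $j$ in $f_0$. The function $f$ is a Laurent polynomial in the cluster obtained by mutating at $p$. So if $d_1>0$, then \eqref{eq:exchange} shows that the coefficient of $x_p^{-d_1}$ in $f$ is divisible by $(1+\hat y_p)^{d_1}$. This divisibility respects the cosets, and hence it holds for $f_0$. It follows that $f_0$ has a monomial with
\[
i=-d_1,\qquad j\ge-d_2+cd_1.
\]
This is trivially true as well when $d_1\le0$. In the same way, $f_0$ has a monomial with $j=-d_2$ and $i\ge-d_1+bd_2$.

Assume that $\ell<0$ on both of these monomials. Then
\[
(c\eta-\xi)\,d_1<\eta\,d_2,\qquad(b\xi-\eta)\,d_2<\xi\,d_1.
\]
By \eqref{eq:wild}, the numbers $c\eta-\xi$ and $b\xi-\eta$ are positive, and their product is greater than $\xi\eta$. Combining the two inequalities gives
\[
(c\eta-\xi)(b\xi-\eta)\,d_1<\xi\eta\,d_1,
\]
so that $d_1<0$. Similarly $d_2<0$. But then $i,j>0$ on all monomials of $f_0$, which contradicts $\ell<0$.
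\end{proof}

The inequalities \eqref{eq:wild} define a nonempty open cone in $\R^2$ exactly when $bc>4$.

\begin{thm}\label{thm:wild}
Assume that $w$ is wild. Then there is a nonempty open cone $\Omega\subset\R^r$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] For no generic $a\in\Omega$ is $S_a(\lambda)$ finitely generated.
\item[{\rm (2)}] For all $a\in\Omega$ outside a countable union of hyperplanes, $\Delta_a(\lambda)$ is not a rational polytope.
\item[{\rm (3)}] The generic $a\in\Omega$ give a continuum of distinct bodies $\Delta_a(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
The entries of the matrices in the mutation class of $\sB$ are unbounded. Hence there are $\bs,p,q$ as in Proposition \ref{prop:obstruction} with $bc>4$. The map $a\mapsto g_\bs(a)$ is the restriction to generic points of the composite of the surjection $g$ and homeomorphisms of the form \eqref{eq:tropical}. So \eqref{eq:wild} defines a nonempty open cone $\Omega$, and part (1) holds. Part (2) follows from Corollary \ref{cor:rational}.

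By Theorem \ref{thm:bodies} and part (1), each set $E(\Delta)$ that meets $\Omega$ lies in a hyperplane. Take a short arc $z\mapsto a^{(0)}+(z,z^2,\ldots,z^r)$ inside $\Omega$. It meets each hyperplane in finitely many points. Hence all but countably many of its points are generic, and each body occurs only finitely often along it. This proves part (3).
\end{proof}

\subsection{Full flag varieties}

Let $G$ be simple with Coxeter number $h$, and let $w=w_0$ be the longest element. Write $I=I_1\sqcup I_2$ so that every edge of the Dynkin diagram joins $I_1$ to $I_2$. The \emph{bipartite reduced word} for $w_0$ consists of $h$ layers. The $l$-th layer lists $I_1$ if $l$ is odd, and $I_2$ if $l$ is even. We denote by $(i,l)$ the position of the letter $i$ in the $l$-th layer. Then $(i,l)^+=(i,l+2)$, and $J$ consists of the positions with $l\le h-2$.

The diagram of $\sB$ has an arrow $k\to k'$ of weight $|b_{kk'}b_{k'k}|$ whenever $b_{k'k}>0$. By \eqref{eq:matrix}, its arrows are
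\[
(i,l+2)\to(i,l)\ \text{ of weight }1,\qquad (i,l)\to(j,l+1)\ \text{ of weight }c_{ij}c_{ji}\ \text{ for adjacent }i,j.
\]

\begin{prop}\label{prop:coxeter}
The element $w_0$ is tame if and only if $h\le6$.
\end{prop}

\begin{proof}
If $h\le5$, then $\sB$ is of finite type (\cite[Proposition 2.26]{BFZ}). If $h=6$, then $G$ is of type $A_5$, $D_4$, $B_3$, $C_3$, or $G_2$. For $A_5$, the matrix is of the mutation-finite type $E_8^{(1,1)}$ (\cite{GLS}).

In the other four cases, we may take $I_2=\{o\}$, where the node $o$ is adjacent to all the other nodes. We then have $\sum_{i\ne o}c_{io}c_{oi}=3$. For each $i\neq o$, mutate at $(i,1)$, $(i,3)$, $(i,1)$ in this order. The resulting diagram has an arrow $(o,2)\to(o,4)$ of weight $4$. For each $i\ne o$, it also has a path $(o,4)\to(i,1)\to(o,2)$ whose arrows have weight $c_{io}c_{oi}$, and an arrow $(i,1)\to(i,3)$ of weight $1$. These are exceptional mutation-finite diagrams, with $8$, $6$, and $4$ vertices, in the list of \cite{FST}.

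For $h\geq7$, we use the fact that a connected acyclic diagram with at least three vertices has a finite mutation class only if it is a Dynkin or an extended Dynkin diagram (\cite{S}). It is enough to find a full subdiagram that is a tree of neither kind.

If $h=7$, then $G$ is of type $A_6$. Take $I_1=\{1,3,5\}$, and
\begin{equation}\label{eq:tree}
T:=\{(i,1),(i,3)\mid i=1,3,5\}\cup\{(j,4)\mid j=2,4,6\}.
\end{equation}
This is a path with six vertices, with a leaf attached to its first, third, and fifth vertices. If $h\ge8$, take all positions in the layers $1,3,4,6$. They form the Dynkin diagram of $G$ with a leaf attached to every node. In both cases the tree has at least two branch vertices, and one of them is adjacent to only one leaf. No Dynkin or extended Dynkin diagram has this property.
\end{proof}

Combining this proposition with Theorems \ref{thm:tame} and \ref{thm:wild} gives the first part of the corollary in the introduction.

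\begin{cor}
For any reduced word for $w_0$, the generic $a$ for which $S_a(\lambda)$ is finitely generated are dense in $\R^r$ if and only if $h\le6$.
\end{cor}

Finally, let $G$ be of type $A_n$, $B_n$, $C_n$, or $D_n$. Number the nodes so that $1,\ldots,n-1$ form a chain of type $A_{n-1}$, and take the bipartite reduced word with $1\in I_1$.

\begin{thm}
There is a constant $0<\kappa<1$, independent of $G$ and $\lambda$, such that for a standard Gaussian vector $a\in\R^r$,
\[
\operatorname{Prob}\bigl(\Delta_a(\lambda)\text{ is a rational polytope}\bigr)\le\kappa^{\lfloor(n-1)/6\rfloor\lfloor h/6\rfloor}.
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:rational}, it suffices to bound the probability that $S_a(\lambda)$ is finitely generated. For integers $0\le\mu<\lfloor(n-1)/6\rfloor$ and $0\le\nu<\lfloor h/6\rfloor$, consider the block of positions $(i,l)$ with
\[
6\mu<i\le6\mu+6,\qquad 6\nu<l\le6\nu+6.
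\]
These blocks are disjoint. Each contains the translate $T'$ of the set \eqref{eq:tree} by $(6\mu,6\nu)$, as well as $k^+$ for every $k\in T'$. The principal submatrix of $\sB$ on $T'$ is the same for all blocks and all $G$. Its mutation class is infinite by the proof of Proposition \ref{prop:coxeter}.

Fix once and for all a sequence of mutations in $T$ that produces two indices $p,q$ with $|b_{pq}b_{qp}|>4$, and apply it in $T'$. By \eqref{eq:tropical}, the resulting numbers $\xi,\eta$ in Proposition \ref{prop:obstruction} depend only on the vector $(a_k-a_{k^+})_{k\in T'}$. Condition \eqref{eq:wild} holds when this vector lies in a fixed nonempty open cone. The vector is a nondegenerate Gaussian vector with the same distribution for every block. Hence \eqref{eq:wild} holds with a fixed probability $1-\kappa$, where $0<\kappa<1$.

The events attached to different blocks depend on disjoint sets of entries of $a$, so they are independent. By Proposition \ref{prop:obstruction}, the semigroup $S_a(\lambda)$ can be finitely generated only if none of them occurs. This gives the bound.
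\end{proof}

Since $\dim G/B=nh/2$, the bound decreases exponentially in the dimension.

\end{document}
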